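\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\z}{{\mathbb Z}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\zi}{\z_{p^\infty}}
\newcommand{\zl}{\z_{(p)}}
\newcommand{\lo}{\longrightarrow}
\newcommand{\black}{{\blacksquare}}

\begin{document}

\title{Exotic maps and a converse of the Hurewicz theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A map $f:X\lo Y$ of compacta is exotic if $\dim(Y\times f^{-1}(y))<\dim X$ for all $y\in Y$. Dranishnikov and Levin discovered such maps and showed that their domains are Boltyanskii compacta, that is, $\dim(X\times X)<2\dim X$. Let $T$ be the dimension type of an $n$-dimensional Boltyanskii compactum. We prove that every compactum of type $T$ has an exotic map onto an $m$-dimensional compactum if and only if $\min\{3,T(\q)+1\}\le m\le n-2$, and that some compactum of type $T$ has one if and only if $2\le m\le n-2$. In particular, a $4$-dimensional Boltyanskii type guarantees an exotic map exactly when its rational dimension is $1$.

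The underlying result is a converse of the Hurewicz theorem, in which the dimension types of the image and of the fibers are bounded in advance. We find all types of the image for which this converse holds.
\\\\
{\bf Keywords:} Hurewicz Theorem, Cohomological Dimension, Bockstein Theory, Exotic Maps
\bigskip
\\
{\bf Math. Subj. Class.:} 55M10 (54F45 55N45)
\end{abstract}

\section{Introduction}\label{intro}

All maps in this paper are continuous. The word {\em compactum} is reserved for finite dimensional compact metric spaces, $\dim$ denotes the covering dimension, and $I=[0,1]$.

Hurewicz's theorem says that a map $f:X\lo Y$ of compacta satisfies $\dim X\le\dim Y+\dim f$, where $\dim f$ is the largest dimension of a fiber. Since the work of Pontryagin \cite{Pon} one knows that the dimension of a product can be less than the sum of the dimensions of the factors. It was conjectured in \cite{DRS} that the sum in Hurewicz's theorem can be lowered to $\sup_y\dim(Y\times f^{-1}(y))$. Dranishnikov and Levin refuted this. Following them, we call $f$ {\em exotic} if
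$$\dim(Y\times f^{-1}(y))<\dim X\quad\mbox{for every }y\in Y,$$
and we call $X$ a {\em Boltyanskii compactum} if $\dim(X\times X)<2\dim X$.

\begin{theorem}[\cite{DL1}]\label{old1}
The domain of an exotic map is a Boltyanskii compactum. A Boltyanskii compactum $X$ of dimension $n\ge5$ with $\dim_\q X\le n-4$ has an exotic map to a compactum of dimension $\dim_\q X+1$. For each $n\ge4$ some $n$-dimensional compactum has an exotic map to a $2$-dimensional compactum.
\end{theorem}

In a second paper they obtained the following.

\begin{theorem}[\cite{DL2}]\label{old2}
A Boltyanskii compactum of dimension $n\ge6$ has an exotic map to a $4$-dimensional compactum. A Boltyanskii compactum of dimension $n\ge4$ which contains $I^{n-1}$ has no exotic map to a compactum of dimension $\le2$. For $n=4$ it has no exotic map at all.
\end{theorem}

They asked what happens for $n=5$ and whether $3$-dimensional targets suffice. We treat all dimensions of the domain and of the target at once. The {\em dimension type} $d_X$ of $X$ is the function $G\mapsto\dim_GX$ on the Bockstein groups $\q$, $\z_p$, $\zi$, $\zl$.

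\begin{theorem}\label{exotic}
Let $T$ be the dimension type of an $n$-dimensional Boltyanskii compactum.

(i) Every compactum of type $T$ has an exotic map onto an $m$-dimensional compactum if and only if
$$\min\{3,\,T(\q)+1\}\le m\le n-2.$$

(ii) Some compactum of type $T$ has an exotic map onto an $m$-dimensional compactum if and only if $2\le m\le n-2$.
\end{theorem}

This answers both questions of \cite{DL2}. It also decides, for each dimension type, the case $n=4$, where only separate examples were known.

\begin{corollary}\label{four}
Every $4$-dimensional Boltyanskii compactum of rational dimension $1$ has an exotic map. Every other $4$-dimensional Boltyanskii type is realized both by a compactum with an exotic map and by a compactum without one.
\end{corollary}

One can prescribe the whole dimension type of the target. Call a dimension type $D$ {\em admissible} if for every prime $p$
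$$2\le D(\q)\le D(\zi)\quad\mbox{and}\quad D(\z_p)=D(\zl).$$
Apart from the bound $2\le D(\q)$, these are the classical restrictions on the dimension type of an ANR \cite{Ku}, \cite{DrSurvey}.

\begin{theorem}\label{targets}
Let $n\ge2$. Every $n$-dimensional Boltyanskii compactum has an exotic map to a compactum of type $D$ if and only if $D$ is admissible and $D(\q)<D(\z_p)\le n-2$ for all primes $p$.
\end{theorem}

These results rest on a theorem about arbitrary compacta. Write $d_f\le E$ if all fibers of $f$ have type $\le E$. The Hurewicz theorem for dimension types \cite{LL}, \cite{DL1} states that $d_Y\le D$ and $d_f\le E$ imply $d_X\le D\oplus E$; the operation $\oplus$ is recalled in Section \ref{types}. We determine when it can be reversed.

\begin{theorem}\label{converse}
For a dimension type $D$ the following are equivalent:

(i) for every dimension type $E$, every compactum $X$ with $d_X\le D\oplus E$ has a map $f$ onto a compactum $Y$ with $d_Y\le D$ and $d_f\le E$;

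(ii) statement (i) holds whenever $X$ is a cube;

(iii) $D$ is admissible, or $D=0$, or $D=1$.
\end{theorem}

The case $D=1$ is due to Levin and Lewis \cite{LL}. For admissible $D$ the map is provided by the next theorem. We say that $f$ is {\em one-to-one over} $A$ if $f^{-1}(f(a))=\{a\}$ for all $a\in A$.

\begin{theorem}\label{collapse}
Let $D$ be admissible and let $A$ be a $\sigma$-compact subset of a compactum $X$ with $d_A\le D-1$. Then there is a map of $X$ onto a compactum $Y$ with $d_Y\le D$ which is one-to-one over $A$.
\end{theorem}

Splitting $X$ into two sets of prescribed types and building $Y$ as an inverse limit is the scheme of \cite{DL1}. The idea of controlling the fibers on a set of type $D-1$ comes from \cite{DL2}, where they meet such a set in at most four points. Our resolutions are variants of the Edwards--Walsh resolutions \cite{Wa}, \cite{DrUsp}. The new ingredient is that they have controlled homotopy sections (Proposition \ref{section}). This allows a map to pass to the next stage of the inverse sequence with no assumption on its domain.

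We do not have an intrinsic description of the individual $4$-dimensional compacta of rational dimension $\ge2$ that have exotic maps. By Corollary \ref{four}, none can be given in terms of cohomological dimensions. A necessary condition is Proposition \ref{H1}.

Section \ref{types} collects the known results that we use. Resolutions are constructed in Section \ref{resolutions} and applied to Theorem \ref{collapse} in Section \ref{proof-collapse}. Section \ref{obstructions} contains the negative results, and the remaining theorems are proved in Section \ref{proofs}.

\section{Bockstein Theory and Extension Theory}\label{types}

We use \v Cech cohomology and the notation of \cite{DL1}; see also \cite{Ku}, \cite{DrSurvey}. The inequality $\dim_GX\le n$ means that $H^i(X,C;G)=0$ for all closed $C\subset X$ and all $i>n$. Equivalently, every map from a closed subset of $X$ to $K(G,n)$ extends over $X$. For a map $f$ we denote by $\dim_Gf$ the maximum of $\dim_G$ over the fibers.

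Let $\sigma$ be the set consisting of $\q$ and of $\z_p=\z/p\z$, $\zi$, $\zl$ for all primes $p$. By Bockstein's theorem, each abelian group $H$ determines a subset $\sigma(H)\subset\sigma$ such that $\dim_HX=\sup\{\dim_GX: G\in\sigma(H)\}$ for all compacta $X$. The groups $\z_p$ and $\zl$ can belong to $\sigma(H)$ only if $H$ is not $p$-divisible, and $\zi$ only if $H$ has $p$-torsion. For $R=\z[1/p:p\in S]$, the number $\dim_RX$ is the maximum of $\dim_\q X$ and the numbers $\dim_{\zl}X$, $p\notin S$.

A {\em dimension type} is the function $d_X$ on $\sigma$ of a nonempty compactum $X$. By the Bockstein inequalities and Dranishnikov's realization theorem \cite{DrUsp}, \cite{DrPacific}, the nonzero dimension types are exactly the bounded functions $D:\sigma\lo\{1,2,\dots\}$ such that for each prime $p$, with $a=D(\z_p)$, one of the following holds:
$$\begin{array}{lll}
D(\zi)=a, & D(\zl)=D(\q)=a & (\mbox{written }D(p)=a);\\
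D(\zi)=a, & D(\zl)=\max\{D(\q),a+1\} & (\mbox{written }D(p)=a^+);\\
D(\zi)=a-1, & D(\zl)=\max\{D(\q),a\} & (\mbox{written }D(p)=a^-).
\end{array}$$
In these cases $D$ is called $p$-{\em regular}, $p^+$-{\em singular} and $p^-$-{\em singular} respectively. We have $D\le D'$ if and only if $D(\q)\le D'(\q)$ and $D(p)\le D'(p)$ for all $p$, where $a^-<a<a^+<(a+1)^-$. The maximal value of $D$ is denoted by $\dim D$, and $\dim X=\dim d_X$. Integers are regarded as constant types.

Thus $D$ is admissible if and only if $D(\q)\ge2$ and, for each $p$, either $D$ is $p$-regular or $D(p)=a^-$ with $a>D(\q)$. In this case $D-1$ is again a dimension type.

The types $D\boxplus E$ and $D\oplus E$ are obtained by adding the values at $\q$ and at each $\z_p$. The sum is $p$-regular if both summands are, and it carries a sign if that is the only sign present. If the two signs are opposite, $D\boxplus E$ gets $-$ and $D\oplus E$ gets $+$. Both operations are monotone. The Bockstein Product Theorem reads
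$$d_{X\times Y}=d_X\boxplus d_Y.$$
Let $B_n(\q)=n-1$ and $B_n(p)=(n-1)^+$ for all $p$. An $n$-dimensional compactum $X$ is Boltyanskii if and only if $d_X\le B_n$, and then $d_X(p)=(n-1)^+$ for at least one $p$.

\begin{theorem}[\cite{DrPacific}, \cite{Ol}; see {\cite[Corollaries 3.2, 3.7]{DL1}}]\label{decomposition}
If $X$ is a compactum with $d_X\le D\oplus E+1$, then there is a $\sigma$-compact set $A\subset X$ with $d_A\le D$ and $d_{X\setminus A}\le E$.
\end{theorem}

\begin{theorem}[\cite{LL}; see {\cite[Corollaries 3.11, 3.12]{DL1}}]\label{LL}
(i) If $f:X\lo Y$ is a map of compacta with $d_Y\le D$ and $d_f\le E$, then $d_X\le D\oplus E$.

(ii) A compactum $X$ with $d_X\le E+1$ has a map $g:X\lo I$ with $d_g\le E$.
\end{theorem}

\begin{theorem}[\cite{DrExt}]\label{extension}
Let $K$ be a simply connected CW-complex and $X$ a compactum with $\dim_{H_i(K)}X\le i$ for all $i>0$. Then every map from a closed subset of $X$ to $K$ extends over $X$.
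\end{theorem}

We also need the mod $p$ Hurewicz theorem of homotopy theory.

\begin{theorem}[\cite{Ne}]\label{modp}
A simply connected space $K$ has $\tilde H_i(K;\z_p)=0$ for all $i\le N$ if and only if all maps $S^{i-1}\cup_pe^i\lo K$ with $2\le i\le N$ are null-homotopic.
\end{theorem}

\section{Resolutions and their sections}\label{resolutions}

Fix an admissible type $D$ and put $k=D(\q)\ge2$ and $a_p=D(\z_p)$. Then $D(\zl)=a_p\ge k$ and $D(\zi)=\max\{k,a_p-1\}$.

By a {\em test polyhedron} we mean a sphere $S^i$ with $-1\le i<k$ (where $S^{-1}=\emptyset$) or a Moore space $S^{i-1}\cup_pe^i$ with $k\le i<a_p$. The reduced cohomology of this Moore space with coefficients in $G$ consists of $\ker(p:G\to G)$ in degree $i-1$ and $G/pG$ in degree $i$. It follows that
\begin{equation}\label{vanish}
\tilde H^{D(G)}(M;G)=0\quad\mbox{for every test polyhedron $M$ and every }G\in\sigma.
\end{equation}
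A nonempty space $K$ is {\em $D$-connected} if it is $(k-1)$-connected and $\tilde H_i(K;\z_p)=0$ for all $p$ and all $i<a_p$.

\begin{proposition}\label{connected}
(i) A space $K$ is $D$-connected if and only if every map of a test polyhedron $M$ to $K$ extends over the cone $CM$.

(ii) If $K$ is a $D$-connected CW-complex and $X$ is a compactum with $d_X\le D$, then every map from a closed subset of $X$ to $K$ extends over $X$.
\end{proposition}
{\bf Proof.} (i) The spheres account for $(k-1)$-connectedness. The rest is Theorem \ref{modp} with $N=a_p-1$, whose conditions for $i<k$ hold automatically.

(ii) Let $i>0$ and $H_i(K)\ne0$. Then $i\ge k$. If $H_i(K)$ is not $p$-divisible, then $H_i(K;\z_p)\ne0$ and $i\ge a_p$. If it has $p$-torsion, then $H_{i+1}(K;\z_p)\ne0$ and $i\ge a_p-1$. Hence $D(G)\le i$ for all $G\in\sigma(H_i(K))$, and Theorem \ref{extension} applies. $\black$
\\

A {\em $D$-complex} is a complex built from the empty set by successively attaching cones $CM$ along maps of test polyhedra $M$. The set of points added by one attachment is called a {\em cell}. We always use simplicial mapping cones, so that the result is a simplicial complex; only the homotopy type of an attachment relative to the preceding complex will matter. A $D$-complex has dimension $\le\dim D$.

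A {\em $D$-subcomplex} is a union of cells which contains, together with each cell, all the cells meeting its closure. Let $\langle e\rangle$ be the smallest $D$-subcomplex containing the cell $e$. It has finitely many cells, and every compact subset of a $D$-complex lies in a finite $D$-subcomplex. The {\em mesh} of a finite $D$-complex with a metric is the largest diameter of the sets $\langle e\rangle$.

Let $L$ be a finite simplicial complex. We construct a countable $D$-complex $\hat L$ and a map $\omega:\hat L\lo L$, called a {\em resolution} of $L$, by induction over the simplexes $\Delta$ of $L$. For a subcomplex $K\subset L$, the union of the pieces $\hat L_\Delta$ with $\Delta\subset K$ is denoted by $\hat L_K$.

Over a vertex take a point. Given $\hat L_{\partial\Delta}$, attach a cone along a representative of each homotopy class of maps of test polyhedra to $\hat L_{\partial\Delta}$. Do the same to the resulting complex, and so on. Let $\hat L_\Delta$ be the union of this sequence. By compactness of test polyhedra and Proposition \ref{connected}(i), $\hat L_\Delta$ is $D$-connected. Since $\Delta$ is convex, $\omega$ extends over $\hat L_\Delta$ so that all new cells go to the interior of $\Delta$. Thus $\omega^{-1}(K)=\hat L_K$ is a $D$-subcomplex, and it is a resolution of $K$.

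\begin{proposition}\label{fiber}
Every homotopy fiber of a resolution $\omega:\hat L\lo L$ is $D$-connected.
\end{proposition}
{\bf Proof.} Fix $z\in L$. For a subcomplex $K$, let $V_K$ be the space of paths in $L$ from a point of $K$ to $z$. Let $F_K$ be the space of pairs $(x,\gamma)$ such that $x\in\hat L_K$ and $\gamma\in V_K$ starts at $\omega(x)$. Then $F_L$ is the homotopy fiber over $z$, and $V_L$ is contractible.

Over a simplex $\Delta$ the path fibration is fiber homotopy trivial, say with fiber $\Omega$. So $F_\Delta\lo V_\Delta$ is equivalent to the projection $\hat L_\Delta\times\Omega\lo\Omega$. This map is $k$-connected, and its relative homology with coefficients in $\z_p$ vanishes in degrees $\le a_p$. By the gluing lemma for $k$-connected maps and the Mayer--Vietoris sequence, both properties pass from $K$, $K'$ and $K\cap K'$ to $K\cup K'$. By induction on the number of simplexes they hold for $F_L\lo V_L$. This means that $F_L$ is $D$-connected. $\black$

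\begin{proposition}\label{section}
Let $P$ be a finite $D$-complex, $L$ a triangulation of $P$ in which all $D$-subcomplexes are subcomplexes, and $\omega:\hat L\lo L$ a resolution. Then there is a map $s:P\lo\hat L$ such that $\omega s(e)\subset\langle e\rangle$ for every cell $e$ of $P$.
\end{proposition}
{\bf Proof.} We construct $s$ together with a homotopy $h$ from $\omega s$ to the identity such that $h(e\times I)\subset\langle e\rangle$ for all $e$. We go through the cells in the order of their attachment.

Let $e$ be the next cell and $\chi:CM\lo\langle e\rangle$ its characteristic map. The set $\chi(M)$ is covered by earlier cells $e'$ with $\langle e'\rangle\subset\langle e\rangle$. Replace $\hat L_{\langle e\rangle}\lo\langle e\rangle$ by a fibration in the usual way and pull it back by $\chi$. The parts of $s$ and $h$ already constructed define a section of this pullback over $M$, and we need to extend it over $CM$. Since $CM$ is contractible, the pullback is fiber homotopy trivial. So we need to extend a map from $M$ to the fiber over $CM$. This is possible by Propositions \ref{fiber} and \ref{connected}(i). $\black$
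\\

The triangulation $L$ can be arbitrarily fine here. The distance between $\omega s$ and the identity is still bounded by the mesh of $P$.

\section{Proof of Theorem \ref{collapse}}\label{proof-collapse}

We keep the notation of Section \ref{resolutions}. The next proposition is one step of the construction.

\begin{proposition}\label{step}
Let $(P,\rho)$ be a finite $D$-complex of mesh $\le\epsilon$, let $\phi:X\lo P$ be a map of a compactum, and let $Z,C\subset X$ be disjoint closed sets with $d_Z\le D-1$. For every $\delta>0$ there are a finite $D$-complex $(P',\rho')$ of mesh $\le\delta$, a $1$-Lipschitz map $\pi:P'\lo P$ and a map $\phi':X\lo P'$ such that

(a) $\rho(\pi\phi'(x),\phi(x))\le\epsilon+\delta$ for all $x\in X$;

(b) $\rho'(\phi'(z),\phi'(c))\ge1$ for all $z\in Z$ and $c\in C$;

(c) if $B\subset P$ is closed, $G\in\sigma$, and $g$ maps the closed $\delta$-neighborhood of $B$ to $K(G,D(G))$, then $g\pi|_{\pi^{-1}(B)}$ extends over $P'$.
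\end{proposition}
{\bf Proof.} Give $P\times I$ the sum metric. Take a triangulation $L$ of $P\times I$ with simplexes of diameter $\le\delta/2$, in which $P\times1$ and all $K\times0$, for $D$-subcomplexes $K\subset P$, are subcomplexes. Let $\omega:\hat L\lo L$ be a resolution, and let $\pi$ be $\omega$ followed by the projection to $P$. Proposition \ref{section} gives $s:P\lo\hat L_{P\times0}$. The map $\psi=\pi s\phi:X\lo P$ is $\epsilon$-close to $\phi$, and $\omega s\phi(x)=(\psi(x),0)$.

Define $H:Z\times I\lo L$ by $H(z,t)=(\psi(z),t)$. We construct $\hat H:Z\times I\lo\hat L$ such that
$$\hat H(z,0)=s\phi(z)\quad\mbox{and}\quad\hat H(H^{-1}(\Delta))\subset\hat L_\Delta\ \mbox{ for all simplexes $\Delta$ of $L$}.$$
On $Z\times0$ the second condition holds because $\hat L_\Delta=\omega^{-1}(\Delta)$. Since $d_{Z\times I}\le D$, Proposition \ref{connected}(ii) allows us to extend $\hat H$ over the sets $H^{-1}(\Delta)$ by induction on $\dim\Delta$.

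Put $\hat H(x,0)=s\phi(x)$ for all $x\in X$. The image of $X\times0\cup Z\times I$ under $\hat H$ lies in a finite $D$-subcomplex $P'$ of $\hat L$. On this set, $\pi\hat H(x,t)$ is $\delta/2$-close to $\psi(x)$. As $P'$ is an ANR, $\hat H$ extends to a map $U\lo P'$ of a neighborhood $U\subset X\times I$ on which $\pi\hat H(x,t)$ is $\delta$-close to $\psi(x)$. Choose $u:X\lo I$ with $u=1$ on $Z$, $u=0$ on $C$, and with the graph of $u$ in $U$. Set
$$\phi'(x)=\hat H(x,u(x)).$$
Then (a) holds, $\omega\phi'(Z)\subset P\times1$ and $\omega\phi'(C)\subset P\times0$.

Let $\rho'(x,y)$ be the distance between $\omega(x)$ and $\omega(y)$ plus the distance between $x$ and $y$ in some metric on $P'$ bounded by $\delta/2$. Then $\pi|_{P'}$ is $1$-Lipschitz and (b) holds. Each cell of $P'$ lies in one of the $D$-subcomplexes $P'\cap\hat L_\Delta$, and these have diameter $\le\delta$. So the mesh of $P'$ is $\le\delta$.

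For (c), let $K$ be the union of the simplexes of $L$ meeting $B\times I$. The map $g\pi$ is defined on the $D$-subcomplex $P'\cap\hat L_K$, which contains $P'\cap\pi^{-1}(B)$. By (\ref{vanish}) it extends over the other cells of $P'$ one at a time. $\black$
\\\\
{\bf Proof of Theorem \ref{collapse}.} Using a countable base of $X$, choose a sequence of pairs $(Z_j,C_j)$ of disjoint compact sets with $Z_j\subset A$ such that any $a\in A$ and $x\in X\setminus\{a\}$ satisfy $a\in Z_j$ and $x\in C_j$ for some $j$.

Let $\epsilon_j=4^{-j}$, let $P_1$ be a point and $\phi_1$ the constant map. Given $\phi_j:X\lo P_j$, apply Proposition \ref{step} with $Z_j$, $C_j$, $\epsilon=\epsilon_j$ and $\delta=\epsilon_{j+1}$. This gives $\phi_{j+1}:X\lo P_{j+1}$ and a bonding map $P_{j+1}\lo P_j$. Denote the compositions of the bonding maps by $\pi^j_i:P_j\lo P_i$, the inverse limit by $P_\infty$, and its projections by $\pi_i$. Note that $\dim P_\infty\le\dim D$.

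The bonding maps are $1$-Lipschitz. So by (a) the limits $f_i=\lim_j\pi^j_i\phi_j$ exist uniformly, and the distance from $f_i$ to $\phi_i$ is at most $2\sum_{j\ge i}\epsilon_j$. For $i\ge2$ this is at most $1/6$. The maps $f_i$ define a map $f:X\lo P_\infty$. By (b), the sets $f_{j+1}(Z_j)$ and $f_{j+1}(C_j)$ are disjoint. Hence $f$ is one-to-one over $A$.

Let $B\subset P_\infty$ be closed, $G\in\sigma$ and $g:B\lo K(G,D(G))$. For some $i$, the map $g$ is homotopic to $g'\pi_i|_B$, where $g'$ is defined on a neighborhood of $\pi_i(B)$ in $P_i$. For large $j$, the map $g'\pi^j_i$ is defined on the closed $\epsilon_{j+1}$-neighborhood of $\pi_j(B)$. By (c) and the homotopy extension theorem, $g$ extends over $P_\infty$. Thus $d_{P_\infty}\le D$, and we take $Y=f(X)$. $\black$
\\

For targets of rational dimension $1$ an assumption on $X$ is needed. We combine the above construction with the modification of simplexes used in \cite[Section 5]{DL1}.

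\begin{proposition}\label{two}
Let $S$ be a nonempty set of primes and $R=\z[1/p:p\in S]$. Let $X$ be a compactum with $\dim_RX\le1$ and $A\subset X$ a $\sigma$-compact set with $d_A\le1$. Then there is a map of $X$ onto a compactum $Y$ with $\dim Y\le2$ and $\dim_RY\le1$ which is one-to-one over $A$.
\end{proposition}
{\bf Proof.} The constant type $D=2$ is admissible. Every triangulated polyhedron of dimension $\le2$ is a $D$-complex for this type. We alternate the steps of the preceding proof with steps of the following kind.

Given $\phi:X\lo(P,\rho)$ and $\delta>0$, triangulate $P$ with simplexes of diameter $\le\delta$. For each $2$-simplex $\Delta$, regard $\partial\Delta$ as the first circle in a model of $K(R,1)$ which is an infinite telescope of maps of circles with degrees invertible in $R$. Since $\dim_RX\le1$, the map $\phi^{-1}(\partial\Delta)\lo\partial\Delta$ extends to a map of $\phi^{-1}(\Delta)$ to a finite subtelescope $P'_\Delta$. Replace each $\Delta$ by $P'_\Delta$. We obtain a polyhedron $P'$ of dimension $\le2$ and a map $\phi':X\lo P'$. Let $\pi:P'\lo P$ be the identity on the $1$-skeleton of $P$ and send $P'_\Delta\setminus\partial\Delta$ to the interior of $\Delta$. Choose a metric on $P'$ making $\pi$ $1$-Lipschitz, and a triangulation of $P'$ of mesh $\le\delta$.

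Property (a) holds. Since $H^2(P'_\Delta,\partial\Delta;R)=0$, property (c) holds for maps to $K(R,1)$. Both kinds of steps occur infinitely often. So the limit argument gives a map $f:X\lo P_\infty$ which is one-to-one over $A$, with $\dim P_\infty\le2$ and $\dim_RP_\infty\le1$. $\black$

\section{Restrictions on images and fibers}\label{obstructions}

We use standard sheaf theory on a compactum $Y$ \cite{Br}. Cohomology commutes with direct limits. For a commutative ring $\Lambda$, the cohomology of any sheaf of $\Lambda$-modules vanishes above $\dim_\Lambda Y$.

We also use the monotone-light factorization $X\lo Y'\lo Y$ of a map $f$. The first map is surjective and its fibers are the components of the fibers of $f$. By the Leray spectral sequence it induces a monomorphism on $H^1$ for any coefficient group. The second map has $0$-dimensional fibers, so $\dim Y'\le\dim Y$ and, by Theorem \ref{LL}(i), $d_{Y'}\le d_Y$.

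\begin{proposition}\label{leray}
Let $f:X\lo Y$ be a map of compacta. Then
$$\dim_\Lambda X\le\dim_\Lambda Y+\dim_\Lambda f\quad\mbox{for }\Lambda=\z_p,\ \zl,$$
$$\dim_{\zi}X\le\dim_{\z_p}Y+\dim_{\zi}f.$$
\end{proposition}
{\bf Proof.} For a closed set $C\subset X$, the Leray spectral sequence converging to $H^*(X,C;G)$ has $E_2^{s,t}=H^s(Y;{\cal H}^t)$. The stalks of ${\cal H}^t$ are the groups $H^t(F,F\cap C;G)$, where $F$ is a fiber, so ${\cal H}^t=0$ for $t>\dim_Gf$. This gives the first inequality, which is classical. For $G=\zi$, the sheaf ${\cal H}^t$ is a union of subsheaves having finite filtrations by sheaves of $\z_p$-modules. Hence $E_2^{s,t}=0$ for $s>\dim_{\z_p}Y$. $\black$

\begin{proposition}\label{cubes}
Let $f:I^n\lo Y$ be a map to a compactum and $p$ a prime.

(i) $n\le\dim_{\zi}Y+\dim_\q f$.

(ii) If $\dim_\q Y\le1$, then $n\le1+\dim_{\z_p}f$.
\end{proposition}
{\bf Proof.} (i) Put $b=\dim_{\zi}Y$ and $r=\dim_\q f$. Let ${\cal C}$ be the derived direct image under $f$ of the constant sheaf $\z$ on the interior of $I^n$, extended by zero. Then $H^n(Y;{\cal C})=H^n(I^n,\partial I^n)=\z$. The cohomology sheaves of ${\cal C}$ in degrees $>r$ are torsion. So the truncation ${\cal A}=\tau_{\le r}{\cal C}\lo{\cal C}$ induces a rational isomorphism in hypercohomology. Hence $H^n(Y;{\cal A})$ maps onto a nonzero subgroup of $\z$, and $H^n(Y;{\cal A})\otimes\zi\ne0$.

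Replace ${\cal A}$ by a quasi-isomorphic complex ${\cal P}$, concentrated in degrees $\le r$, whose terms are direct sums of sheaves $\z_U$ with $U$ open in $Y$. The exact sequence
$$0\lo{\cal P}\lo{\cal P}\otimes\z[1/p]\lo{\cal P}\otimes\zi\lo0$$
embeds $H^n(Y;{\cal A})\otimes\zi$ in $H^n(Y;{\cal P}\otimes\zi)$. The cohomology groups of a term of ${\cal P}\otimes\zi$ are sums of groups $H^s_c(U;\zi)$, and they vanish for $s>b$. The hypercohomology spectral sequence converges because $Y$ is finite dimensional. It gives $H^i(Y;{\cal P}\otimes\zi)=0$ for $i>r+b$. Therefore $n\le r+b$.

(ii) The middle space $Y'$ of the monotone-light factorization is a Peano continuum with $H^1(Y';\q)=0$ and $\dim_\q Y'\le1$. Hence $H^1(C;\q)=0$ for every closed $C\subset Y'$. Thus $Y'$ contains no simple closed curve, so it is a dendrite and $\dim Y'\le1$. Apply Proposition \ref{leray} to $I^n\lo Y'$. $\black$

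\begin{proposition}\label{minus}
Let $f:X\lo Y$ be exotic, $\dim X=n$ and $d_X(p)=(n-1)^+$. Then $d_Y$ is $p^-$-singular and $2\le\dim Y\le n-2$.
\end{proposition}
{\bf Proof.} If $d_Y$ is $p$-regular, then by Proposition \ref{leray} and the Product Theorem some fiber $F$ satisfies
$$n=\dim_{\zl}X\le\dim_{\zl}Y+\dim_{\zl}F=\dim_{\zl}(Y\times F).$$
This is impossible for an exotic map.

Suppose that $d_Y(p)=a^+$. By Proposition \ref{leray}, some nonempty fiber $F$ has $a+\dim_{\zi}F\ge n-1$. If $d_F$ is $p^-$-singular, then $\dim_{\z_p}(Y\times F)\ge n$. Otherwise $d_{Y\times F}$ is $p^+$-singular and $\dim_{\zl}(Y\times F)\ge n$. Both cases are impossible.

So $d_Y$ is $p^-$-singular, and in particular $\dim Y\ge2$. Clearly $\dim Y<n$. By Hurewicz's theorem some fiber $F$ has positive dimension. Then $d_F\ge1$ and $\dim Y+1\le\dim(Y\times F)\le n-1$. $\black$
\\

The next statement extends the obstruction of Theorem \ref{old2} from cubes to arbitrary subsets with vanishing first cohomology mod $p$.

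\begin{proposition}\label{H1}
Let $X$ be an $n$-dimensional compactum with $d_X(p)=(n-1)^+$. Suppose that a closed set $Z\subset X$ has $\dim_{\z_p}Z=n-1$ and $H^1(Z;\z_p)=0$. Then $X$ has no exotic map to a compactum of dimension $\le2$.
\end{proposition}
{\bf Proof.} Let $f:X\lo Y$ be such a map. By Proposition \ref{minus}, $d_Y(p)=2^-$. Since $f$ is exotic, the Product Theorem gives $\dim_{\z_p}f\le n-3$.

Let $Z\lo Y'\lo Y$ be the monotone-light factorization of $f|_Z$. Then $\dim_{\zi}Y'\le1$. From $H^1(Z;\z_p)=0$ we get $H^1(Z;\zi)=0$, and hence $H^1(Y';\zi)=0$. So for closed $C\subset Y'$ the group $H^1(Y',C;\zi)$ is a quotient of the divisible group $H^0(C;\zi)$. The exact sequence
$$H^1(Y',C;\zi)\stackrel{p}{\lo}H^1(Y',C;\zi)\lo H^2(Y',C;\z_p)\lo H^2(Y',C;\zi)=0$$
shows that $\dim_{\z_p}Y'\le1$. By Proposition \ref{leray}, $\dim_{\z_p}Z\le n-2$, a contradiction. $\black$

\begin{proposition}\label{example}
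Let $T$ be a dimension type with $T(\q)\ge2$ and $T(\zi)\ge2$ for some prime $p$. Then there is a compactum $X$ with $d_X=T$ and $H^1(X;\z_p)=0$.
\end{proposition}
{\bf Proof.} We first recall a standard surface of Pontryagin's kind (cf. \cite{Ku}). Let $q_1,q_2,\dots$ list every prime $q\ne p$ infinitely often, and let $\Pi_1$ be a $2$-simplex. To get $\Pi_{i+1}$, triangulate $\Pi_i$ so that the images of the simplexes in $\Pi_1,\dots,\Pi_i$ have diameter $<1/i$, and replace each $2$-simplex $\Delta$ by $\partial\Delta\cup_{q_i}e^2$. The bonding map is the identity on the $1$-skeleton and sends the new open cell to the interior of $\Delta$.

Let $\Pi$ be the inverse limit. It contains the circle $\partial\Pi_1$, and $(\Pi,\partial\Pi_1)\lo(\Pi_1,\partial\Pi_1)$ induces an isomorphism in cohomology with coefficients in $\z_p$. Every map $\partial\Delta\lo K(\z_q,1)$ extends over $\partial\Delta\cup_qe^2$, so $\dim_{\z_q}\Pi\le1$ for all $q\ne p$. Also $\dim\Pi\le2$. Since $T(G)\ge2$ for all $G\in\sigma$ except possibly $\z_q$ and $\z_{q^\infty}$ with $q\ne p$, we have $d_\Pi\le T$.

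Embed a compactum $X_0$ of type $T$ in a cube $I^N$. Take a locally finite triangulation of $I^N\setminus X_0$ whose simplexes have diameters tending to $0$. Let $W_i$ be the union of $X_0$ and the $i$-skeleton. The complement of $W_2$ consists of open simplexes of dimension $\ge3$. Hence $H^2(I^N,W_2;\z_p)=0$ and $H^1(W_2;\z_p)=0$.

Let $X$ be the compactum obtained from $W_2$ by replacing each $2$-simplex by a copy of $\Pi$ attached along its boundary circle, with the diameters of the copies tending to $0$. By the countable sum theorem, $d_X=T$. The natural map $(X,W_1)\lo(W_2,W_1)$ induces an isomorphism in cohomology with coefficients in $\z_p$, because both relative cohomology groups are direct sums over the $2$-simplexes. Therefore $H^1(X;\z_p)\cong H^1(W_2;\z_p)=0$. $\black$

\section{Proofs of Theorems \ref{exotic}, \ref{targets} and \ref{converse}}\label{proofs}

{\bf Proof of Theorem \ref{converse}.} (iii)$\Rightarrow$(i). For $D=0$ take the constant map, and for $D=1$ use Theorem \ref{LL}(ii). Let $D$ be admissible. Then $D\oplus E=(D-1)\oplus E+1$. By Theorem \ref{decomposition} there is a $\sigma$-compact set $A\subset X$ with $d_A\le D-1$ and $d_{X\setminus A}\le E$. Let $f:X\lo Y$ be given by Theorem \ref{collapse}. Each fiber of $f$ is either a point of $A$ or a subset of $X\setminus A$. Hence $d_f\le E$.

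The implication (i)$\Rightarrow$(ii) is trivial.

(ii)$\Rightarrow$(iii). Let $D\ne0,1$ and $n=\dim D+2$. Define $E$ by $E(\q)=n-D(\q)$ and $E(\z_p)=n-D(\z_p)$. Let $E$ be $p$-regular when $D$ is, and give it the sign opposite to that of $D$ otherwise. Then $(D\oplus E)(\q)=n$, and $(D\oplus E)(p)$ is $n$ or $n^+$. So there is a map $f:I^n\lo Y$ with $d_Y\le D$ and $d_f\le E$.

If $D(p)=a^+$, then $E(\zi)=n-a-1$, and the last inequality of Proposition \ref{leray} gives $n\le n-1$. Hence $D$ is not $p^+$-singular for any $p$. Proposition \ref{cubes}(i) gives $D(\q)\le D(\zi)$ for all $p$. Finally, suppose that $D(\q)=1$. Since $D\ne1$, we have $D(\z_p)\ge2$ for some $p$. Then $\dim_{\z_p}f\le n-2$, contrary to Proposition \ref{cubes}(ii). Thus $D$ is admissible. $\black$
\\\\
{\bf Proof of Theorem \ref{targets}.} Let $D$ be admissible with $D(\q)<D(\z_p)\le n-2$ for all $p$. Then $D$ is $p^-$-singular for all $p$. Define $E$ by
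$$E(\q)=n-1-D(\q),\qquad E(p)=(n-1-D(\z_p))^+.$$
Then $D\oplus E=B_n$. The type $D\boxplus E$ has the value $n-1$ at $\q$ and $(n-1)^-$ at every $p$, so $\dim(D\boxplus E)=n-1$. By Theorem \ref{converse}, every $n$-dimensional Boltyanskii compactum has a map $f$ onto a compactum $Y$ with $d_Y\le D$ and $d_f\le E$. By the Product Theorem $f$ is exotic. It remains exotic if we add to $Y$ a disjoint compactum of type $D$.

Conversely, let $X$ be the disjoint union of $I^{n-1}$ and a compactum of type $B_n$. Then $d_X=B_n$. Let $f:X\lo Y$ be exotic with $d_Y=D$. By Proposition \ref{minus}, $D$ is $p^-$-singular for all $p$ and $\dim D\le n-2$. By the Product Theorem, $\dim_Gf\le n-1-D(G)$ for $G=\q$ and $G=\z_p$. Now apply Proposition \ref{cubes} to $f|_{I^{n-1}}$. Part (i) gives $D(\q)\le D(\zi)<D(\z_p)$. Part (ii) excludes $D(\q)=1$, since $D(\z_p)\ge2$. $\black$
\\\\
{\bf Proof of Theorem \ref{exotic}.} By Proposition \ref{minus}, the condition $2\le m\le n-2$ is necessary in both parts.

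Let $3\le m\le n-2$. Take $D(\q)=m-1$ and $D(p)=m^-$ for all $p$. The preceding proof gives, for every $X$ of type $T$, an exotic map $f$ onto a compactum $Y$ with $\dim Y\le m$ and $\dim f\le\dim E=n-m$. By Hurewicz's theorem $\dim Y=m$.

It remains to consider $m=2$ and $n\ge4$. Let $S$ be the nonempty set of primes at which $T$ is singular, and let $R=\z[1/p:p\in S]$. Define $D$ and $E$ by $D(\q)=1$, $E(\q)=n-2$ and
$$\begin{array}{lll}
D(p)=2^-, & E(p)=(n-3)^+ & \mbox{for }p\in S,\\
D(p)=1, & E(p)=n-2 & \mbox{for }p\notin S.
\end{array}$$
Then $\dim D=2$, $\dim E=n-2$ and $\dim(D\boxplus E)=n-1$. So any map $f$ of an $n$-dimensional compactum onto $Y$ with $d_Y\le D$ and $d_f\le E$ is exotic and has $\dim Y=2$. Note also that $T\le E+2=1\oplus E+1$.

{\em The case $T(\q)=1$.} Let $d_X=T$. Then $\dim_RX=1$. By Theorem \ref{decomposition} there is a $\sigma$-compact set $A\subset X$ with $d_A\le1$ and $d_{X\setminus A}\le E$. Proposition \ref{two} gives a map $f$ onto $Y$ which is one-to-one over $A$, so that $d_f\le E$. The conditions $\dim Y\le2$ and $\dim_RY\le1$ imply $d_Y\le D$. Thus every compactum of type $T$ has the required map.

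{\em The case $T(\q)=t\ge2$.} Choose $p$ with $T(p)=(n-1)^+$. Proposition \ref{example} gives a compactum $X$ of type $T$ with $H^1(X;\z_p)=0$. By Proposition \ref{H1}, applied with $Z=X$, it has no exotic map to a $2$-dimensional compactum. This completes the proof of (i).

For (ii), define types $T_1$ and $T_2$ by $T_1(\q)=1$, $T_2(\q)=t$ and
$$\begin{array}{lll}
T_1(p)=T(p), & T_2(p)=1^+ & \mbox{for }p\in S,\\
T_1(p)=1, & T_2(p)=t & \mbox{for }p\notin S.
\end{array}$$
As functions on $\sigma$, they satisfy $\max\{T_1,T_2\}=T$. Take compacta $X_i$ of types $T_i$. Then $X=X_1\sqcup X_2$ has type $T$. The previous case applies to $X_1$, with the same $S$, $D$ and $E$. It gives a map of $X_1$ onto a compactum of type $\le D$ with fibers of type $\le E$. Since $t\le n-1$, we have $T_2\le E+1$. So Theorem \ref{LL}(ii) gives a map $X_2\lo I$ with fibers of type $\le E$, and its image has type $\le1\le D$. The disjoint union of these two maps is an exotic map of $X$ onto a $2$-dimensional compactum. $\black$
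\\

An exotic map remains exotic when its target is replaced by its image. For $n=4$ this image has dimension $2$ by Proposition \ref{minus}. Hence Corollary \ref{four} is the case $n=4$ of Theorem \ref{exotic}.

\end{document}
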